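\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bm}{\boldsymbol}
\title{On the genus of algebro-geometric approximations\\ for the Gelfand--Dickey hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubrovin \cite{Du} approximated any $\tau$-function of the KdV hierarchy, up to weight $d$, by a $\theta$-function of genus about $d/2$. Zhou \cite{Zh} did the same for the Gelfand--Dickey hierarchy with $n$ unknown functions, with genus about $nd/2$. We construct algebro-geometric solutions from curves in $\PP^n\times\PP^1$ and prove that smooth curves of genus at most $(\frac n3+\frac1{n+1})d+O(1)$ suffice for every $\tau$-function. For a general $\tau$-function we find the least genus exactly; it is $nd/3+O(1)$. For $n=1,2,3$ we show that the least genus in the worst case is $d/2$, $d$ and $9d/8$ respectively, up to a bounded error.
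\end{abstract}

\section{Introduction}

Fix $n\geq1$ and put $h=n+1$. For $L=\partial^{n+1}+v_1\partial^{n-1}+\dots+v_n$ with $\partial=\partial/\partial t_1$, the commuting flows
\begin{equation}
\frac{\partial L}{\partial t_k}=\bigl[(L^{k/h})_+,L\bigr]\,,\qquad k\geq1\,,
\end{equation}
form the Gelfand--Dickey hierarchy \cite{Di}. The cases $n=1$ and $n=2$ are the KdV and Boussinesq hierarchies. By a $\tau$-function we mean a $\tau$-function $\tau\in\C[[\bm t]]$ of this hierarchy with $\tau(\bm0)\neq0$.

An \emph{algebro-geometric datum of genus $g$} consists of
\begin{itemize}
\item a smooth connected projective curve $C$ of genus $g$ with a point $\infty_C$;
\item a meromorphic function $\lambda$ whose only pole is $\infty_C$, of order $h$, and a local coordinate $z=\lambda^{-1/h}$;
\item an effective divisor $\D$ of degree $g$ with $H^0(\D-\infty_C)=0$.
\end{itemize}
Krichever's construction \cite{Kr,SW} attaches to it the $\tau$-function
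\begin{equation}\label{Z}
Z(\bm t)=\exp\Bigl(\frac12\sum_{i,j\geq1}q_{i,j}t_it_j\Bigr)\,\theta\Bigl(\sum_{k\geq1}t_k\bm V^{(k)}-\bm u\Bigr)\,,\qquad \bm u=\D-\infty_C-\Delta\,.
\end{equation}
The notation is that of \cite{Zh}: $\Delta$ is the Riemann divisor, the vector of normalized holomorphic differentials is $-\sum\bm V^{(k)}z^{k-1}dz$, and $\sum q_{i,j}z^{i-1}w^{j-1}dz\,dw$ is the regular part of the fundamental bi-differential at $\infty_C$.

Give $t_k$ weight $k$. We call two $\tau$-functions \emph{$d$-equivalent} if their logarithms have the same terms of weight at most $d$, apart from constant and linear terms. Let $g(\tau,d)$ be the least genus of a datum for which $Z$ is $d$-equivalent to $\tau$, and let
\[
G_n(d):=\sup_\tau g(\tau,d)\,.
\]

In \cite{Du} Dubrovin encoded a solution of KdV in a matrix Laurent series $W(\lambda)$. By truncating this series he obtained a $d$-equivalent solution on a hyperelliptic curve of genus at most $\lfloor d/2\rfloor$. In \cite{YZZ} Yang, Zhang and Zhou defined the series $W(\lambda)$ and its flows for all simple Lie algebras. In \cite{Zh} Zhou showed that, for $\mathfrak{sl}_{n+1}$, a series truncated at $\lambda^{-m}$ gives the function \eqref{Z} of an $(h,mh+1)$-curve. The resulting approximation theorem \cite[Theorem 2]{Zh} uses genus at most
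\begin{equation}\label{old}
\frac{n(n+1)}2\Bigl\lfloor\frac{d+n-1}{n+1}\Bigr\rfloor=\frac n2\,d+O(1)\,.
\end{equation}
Here and below the constants in $O(1)$ depend only on $n$. The theorems of \cite{Du,Zh} are stated modulo quadratic terms, but their proofs give $d$-equivalence. In both, the truncation can produce a singular curve, and then $\theta$ has to be replaced by a degeneration. Jets of another family of systems containing KdV were recently realized by finite-gap solutions in \cite{QS}.

In this paper we replace the $(h,mh+1)$-curves by curves in $\PP^n\times\PP^1$. The curves we obtain are always smooth, and for large $n$ and $d$ they save about a third of the genus in \eqref{old}. The following theorem is proved in Section~\ref{sec2}.

\begin{thm}\label{thm1}
Let $e_n=\lceil(n^2+n+1)/3\rceil$. For every $d\geq1$, every $\tau$-function of the Gelfand--Dickey hierarchy is $d$-equivalent to the function \eqref{Z} of an algebro-geometric datum of genus
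\[
e_n\Bigl(\Bigl\lfloor\frac d{n+1}\Bigr\rfloor+2\Bigr)-n\,.
\]
\end{thm}

The classes of $d$-equivalence form an affine space $\J_d$ (see Section~\ref{secframes}). In Section~\ref{sec3} we determine the least genus at its general point.

\begin{thm}\label{thm2}
Let $d\geq n+1$. For all $\tau$ whose class lies in a dense Zariski open subset of $\J_d$,
\[
g(\tau,d)=\Bigl\lceil\frac{n(2d-n-3)}6\Bigr\rceil\,.
\]
\end{thm}

Since $e_n\leq n(n+1)/3+1$, the two theorems give
\begin{equation}\label{two}
\frac n3\,d-O(1)\leq G_n(d)\leq\Bigl(\frac n3+\frac1{n+1}\Bigr)d+O(1)\,.
\end{equation}
So the coefficient of $d$ in Theorem~\ref{thm1} is optimal within a factor $1+\frac3{n(n+1)}$. For small $n$ we close the gap in Section~\ref{sec4}.

\begin{thm}\label{thm3}
We have
\[
G_1(d)=\tfrac12d+O(1)\,,\qquad G_2(d)=d+O(1)\,,\qquad G_3(d)=\tfrac98d+O(1)\,.
\]
\end{thm}

Thus the coefficient $n/2$ in \eqref{old} is optimal for the KdV and Boussinesq hierarchies and for no other $n$. For $n\geq4$ we do not determine the exact coefficient within the range \eqref{two}.

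Several ideas in the proofs are borrowed from algebraic geometry. Degeneration to a curve with secant lines is a standard tool in interpolation problems \cite{HH,ALY,LV}. A cover $C\to\PP^1$ of the kind we use can be viewed as a rational curve on the variety of reductions of Iliev and Manivel \cite{IM}, whose smooth locus has anticanonical class three times the hyperplane class. This explains the number $3$ above. From this viewpoint Proposition~\ref{proseed} is a quantitative use of very free curves, in the spirit of \cite{Ko,HT}. The lower bounds in Theorem~\ref{thm3} are arguments of Liouville type (cf.\ \cite{MR}).

\section{Algebro-geometric $\tau$-functions with prescribed jets}\label{sec2}

We first turn the approximation problem into an interpolation problem for curves. Then we reduce it to the existence of a single curve, independent of $\tau$ and $d$, and construct that curve.

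\subsection{Frames and jets}\label{secframes}

Put $\lambda=z^{-h}$ and $s=1/\lambda$. A \emph{frame} is a column $\psi=(\psi_0,\dots,\psi_n)^T$ of formal series
\[
\psi_0=1\,,\qquad\psi_j=z^{-j}\Bigl(1+\sum_{i\geq1}c_{j,i}z^i\Bigr)\,,\quad j=1,\dots,n\,.
\]
It spans the space $U=\bigoplus_j\C[\lambda]\psi_j\subset\C((z))$. The frames of a given $U$ differ by constant unipotent lower triangular matrices. Exactly one of them is \emph{normalized}, meaning that $c_{j,i}=0$ for $i\leq j$.

By Sato's theory \cite{Sa,SW,Di}, these spaces $U$ correspond bijectively to $\tau$-functions modulo factors $\exp(\alpha+\sum\beta_kt_k)$. The coefficients of $\tau$ in the basis of Schur polynomials are the Pl\"ucker coordinates of $U$. Conversely, a frame of $U$ is
\begin{equation}\label{wave}
\psi_j=\frac{\partial^jw}{w}\Big|_{\bm t=\bm0}\,,\qquad w=e^{\sum t_kz^{-k}}\,\frac{\tau(t_1-z,t_2-z^2/2,\dots)}{\tau(\bm t)}\,.
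\end{equation}
The function \eqref{Z} corresponds to $U=H^0(C\setminus\infty_C,\OO(\D))$; see \cite[\S\S6, 9]{SW}.

\begin{lem}\label{lemjet}
Two $\tau$-functions are $d$-equivalent if and only if they have frames with the same $c_{j,i}$ for all $i\leq d$. In that case their normalized frames have this property.
\end{lem}

\begin{proof}
Give $c_{j,i}$ weight $i$. The Pl\"ucker coordinate of a partition of $k$ is a homogeneous polynomial of weight $k$ in the $c_{j,i}$. This proves the ``if'' part. Conversely, $\partial^jw/w$ is a differential polynomial in $\partial\log w$. So $c_{j,i}$ in \eqref{wave} is a homogeneous polynomial of weight $i$ in the Taylor coefficients of $\log\tau$ of order at least two. Finally, normalization is a polynomial operation that preserves weights.
\end{proof}

Hence $\J_d$ is the affine space with coordinates $c_{j,i}$, $j<i\leq d$, and
\begin{equation}\label{dimJ}
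\dim\J_d=nd-\tfrac12n(n+1)\,,\qquad d\geq n\,.
\end{equation}

\subsection{Curves in $\PP^n\times\PP^1$}

We use coordinates $[\psi_0:\dots:\psi_n]$ on $\PP^n$ and $\lambda$ on $\PP^1$. Put $y_j=\psi_{n-j}/\psi_n$ and $y=y_1$. Let $\A\cong\C^{nh}$ be the space of tuples $A=(A_1,\dots,A_n)$ of polynomials in $y$ of degree at most $n$. The equations
\begin{equation}\label{chart}
y^h=A_1(y)\,,\qquad y_j=y^j+A_j(y)\,,\quad j=2,\dots,n\,,
\end{equation}
identify $\A$ with an open subset of the Hilbert scheme of $h$ points in $\PP^n$.

Let $C\subset\PP^n\times\PP^1$ be a curve that is a local complete intersection. We write $\pi:C\to\PP^1$ for the projection, $F=\pi^*(\infty)$, $\LL=\OO_{\PP^n}(1)|_C$, and $N=N_C$ for the normal bundle. We call $C$ \emph{admissible of degree $e$} if $\pi$ is finite of degree $h$, the fibre $F$ belongs to $\A$, and
\[
\deg\LL=e\,,\qquad\chi(\LL)=h\,.
\]
Then $\pi$ is flat, and the last condition says that $\deg\pi_*\LL=0$. The fibres near $\lambda=\infty$ define an \emph{arc} $A_C(s)\in\A[[s]]$. We denote by $j_K(C)$ its class in $\A_K:=\A[[s]]/s^K$.

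If $H^1(N)=0$, the Hilbert scheme is smooth at $C$ with tangent space $H^0(N)$ \cite[Theorem 4.3.5]{Se}. The differential of $j_K$ is the restriction map
\begin{equation}\label{dj}
H^0(N)\longrightarrow H^0(N|_{KF})=\A_K\,,
\end{equation}
and its cokernel is then $H^1(N(-KF))$.

For $k\geq1$ let $C^{[k]}$ be the preimage of $C$ under $\lambda\mapsto\lambda^k$. By flat base change, the bundles $\pi_*\LL$ and $\pi_*N$ of $C^{[k]}$ are the pull-backs of those of $C$. So $C^{[k]}$ is admissible of degree $ke$, and its arc is $A_C(s^k)$.

Let $\B\subset\A[[s]]$ consist of the arcs for which $A(0)=0$ and the coefficient of $y^0s$ in $A_1$ is $1$. For such an arc $A_1=s\,b(y,s)$ with $b(0,0)=1$. With $s=z^h$, the equations \eqref{chart} have a unique solution of the form $y_j=z^j(1+O(z))$, found from
\begin{equation}\label{solve}
y=z\,b(y,z^h)^{1/h}\,.
\end{equation}
The arc is therefore a smooth formal branch with coordinate $z$. It defines the frame $\psi_j=y_{n-j}/y_n$.

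\begin{lem}\label{lemarc}
\begin{enumerate}
\item[(i)] Every $\tau$-function has a frame defined by an arc in $\B$.
\item[(ii)] If $K\geq\lfloor d/h\rfloor+2$, arcs in $\B$ that agree modulo $s^K$ define $d$-equivalent $\tau$-functions.
\item[(iii)] Let $C$ be smooth and admissible of degree $e$, with $A_C\in\B$. Then $C$ carries an algebro-geometric datum of genus $e-n$ whose $\tau$-function is the one defined by $A_C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any frame, $\psi_{n-j}/\psi_n=z^j+O(z^{j+1})$. After a unipotent lower triangular change of frame we have $y_j\equiv z^j$ modulo $z^h$ for all $j$. Then $y^h/s$ and $(y_j-y^j)/s$ lie in $\C[[z]]=\bigoplus_{l=0}^n\C[[s]]y^l$, and the first has constant term $1$. Their expansions give the arc.

(ii) The series $b$ is known modulo $s^{K-1}$. By \eqref{solve} and \eqref{chart}, every $y_j/z^j$ is known modulo $z^{h(K-1)}$. Since $h(K-1)>d$, Lemma~\ref{lemjet} applies.

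(iii) There is one point $\infty_C$ over $\lambda=\infty$, so $C$ is connected. Riemann--Roch gives $g=e-n$. The coordinates of $\PP^n$ define a map $\OO^h\to\pi_*\LL$, which is an isomorphism at $\lambda=\infty$ because $A_C(0)=0$. Both bundles have degree zero, so it is an isomorphism everywhere.

The section $\psi_0$ vanishes at $\infty_C$ to order exactly $n$. Write its divisor as $\D+n\infty_C$. Then $\deg\D=g$ and $H^0(\D-\infty_C)=H^0(\LL(-F))=0$. Moreover $H^0(C\setminus\infty_C,\OO(\D))=\bigoplus_j\C[\lambda]\psi_j/\psi_0$, as required.
\end{proof}

\subsection{Reduction to a single curve}

A \emph{seed of type $(e,\kappa)$} is an admissible curve $C$ of degree $e$ such that
\[
j_\kappa(C)=0\,,\qquad H^1\bigl(N(-(\kappa+1)F)\bigr)=0\,.
\]
The second condition says that $\pi_*N$ is a sum of line bundles of degree at least $\kappa$.

\begin{pro}\label{proseed}
Suppose that a seed of type $(e,\kappa)$ exists, and let $k$ be an integer with $k\kappa\geq\lfloor d/h\rfloor+2$. Then every $\tau$-function is $d$-equivalent to the function \eqref{Z} of a datum of genus $ke-n$.
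\end{pro}

\begin{proof}
Put $K=k\kappa$. Let $H$ be the open subset of the Hilbert scheme formed by the admissible curves of degree $ke$ with $H^1(N(-(K+1)F))=0$. It is smooth, and $j_K:H\to\A_K$ is a submersion by \eqref{dj}. If $C$ is the seed, then $C^{[k]}\in H$ and $j_K(C^{[k]})=0$. So $j_K(H)$ contains a neighbourhood of $0$.

Let $A\in\B$ be an arc for the given $\tau$-function. As $A(0)=0$, the class of $A(\varepsilon s)$ lies in $j_K(H)$ for small $\varepsilon\neq0$. The set $H$ is invariant under rescaling of $\lambda$. Hence the fibre $H_A$ of $j_K$ over the class of $A$ is nonempty. Since $K\geq2$, every curve in $H_A$ has its arc in $\B$, and so is smooth over $\lambda=\infty$.

It remains to find a member of $H_A$ that is smooth over finite $\lambda$. The variety $H_A$ is smooth, with tangent spaces $H^0(N(-KF))$. The bundle $\pi_*N\otimes\OO(-K)$ is globally generated and $\pi$ is finite, so these sections generate $N$ at every point with $\lambda\neq\infty$. At such a point the $n$ local equations of the universal curve over $H_A$ therefore have independent differentials in the directions of $H_A$. Thus the total space of the universal curve is smooth where $\lambda\neq\infty$. By generic smoothness, so is its general fibre over $H_A$. Lemma~\ref{lemarc}(ii) and (iii) finish the proof.
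\end{proof}

\subsection{Adding chords}\label{secchords}

Let $f(p)$ be a monic polynomial of degree $h$, and let $\nu(p)=(1,p,\dots,p^n)^T$. Put
\[
C_1=\{([\nu(p)],f(p)):p\in\PP^1\}\,,\qquad C_\kappa=C_1^{[\kappa]}\,.
\]
The curve $C_1$ is admissible of degree $n$. Its arc lies in $\B$ and has frame $\nu(p)$. So $C_\kappa$ is admissible of degree $n\kappa$ and $j_\kappa(C_\kappa)=0$.

The normal bundle of $C_1$ is an extension of the normal bundle $\OO(n+2)^{n-1}$ of the rational normal curve by $\pi^*T_{\PP^1}=\OO(2h)$. We have
\[
\pi_*\OO(2h)=\OO(2)\oplus\OO(1)^n\,,\qquad\pi_*\OO(n+2)=\OO(1)^2\oplus\OO^{n-1}\,.
\]
Pulling back by $\lambda\mapsto\lambda^\kappa$, we obtain for $C_\kappa$
\begin{equation}\label{h1}
H^1(N)=0\,,\qquad h^1(N(-KF))\leq(K-1)(n-1)^2\,,\quad1\leq K\leq\kappa+1\,.
\end{equation}

Let $\Gamma_\kappa$ be the smooth curve of triples $x=(p,q,\lambda)\in\C^3$ such that $p\neq q$ and $f(p)=f(q)=\lambda^\kappa$ is not a critical value of $f$. Put $\bar x=(q,p,\lambda)$. The \emph{chord} of $x$ is the line through $[\nu(p)]$ and $[\nu(q)]$ in $\PP^n\times\{\lambda\}$. It meets $C_\kappa$ in exactly these two points, which are nodes of the union.

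Take $\bm x=(x_1,\dots,x_r)\in\Gamma_\kappa^r$ with distinct $\lambda_i$, and $\bm\alpha,\bm\beta\in\C^r$. Where $\pi$ is unramified, we identify the normal space of $C_\kappa$ with $\C^h/\C\nu(p)$. Since $H^1(N)=0$, there is a rational section $\xi$ of $N_{C_\kappa}$ whose only polar parts are
\begin{equation}\label{polar}
\frac{\alpha_if'(p_i)}{(p_i-q_i)^2}\,\frac{\nu(q_i)}{\lambda-\lambda_i}\ \text{ at }(p_i,\lambda_i)\,,\qquad
\frac{\beta_if'(q_i)}{(p_i-q_i)^2}\,\frac{\nu(p_i)}{\lambda-\lambda_i}\ \text{ at }(q_i,\lambda_i)\,.
\end{equation}
Let $\rho:\A_K\to\C^M$ be a polynomial map, and write $\rho(C)$ for $\rho(j_K(C))$. The section $\xi$ is regular along $F$, so it has an image $d\rho(\xi)\in\C^M$. The class of this image in
\[
T:=\C^M/d\rho\bigl(H^0(N_{C_\kappa})\bigr)
\]
depends only on $(\bm x,\bm\alpha,\bm\beta)$. We denote it by $\Phi(\bm x,\bm\alpha,\bm\beta)$. The next lemma allows us to use three parameters for each chord: its position and its two residues.

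\begin{lem}\label{lemchord}
Suppose that $\Phi$ is a submersion at a point where all $\alpha_i,\beta_i$ are nonzero. Let $w\in\C^M$ be any lift of its value there. Then for small $\varepsilon\neq0$ there is an admissible curve $C$ of degree $n\kappa+r$ such that $H^1(N_C)=0$,
\[
\rho(C)=\rho(C_\kappa)+\varepsilon w\,,
\]
and $d\rho:H^0(N_C)\to\C^M$ is surjective. If $\kappa=1$, the curve $C$ is smooth.
\end{lem}

\begin{proof}
Let $C(\bm x)$ be the union of $C_\kappa$ and the $r$ chords, and let $\widehat N$ be its normal bundle. On $C(\bm x)$ we have $\deg\LL=n\kappa+r$ and $\chi(\LL)=h$. We use the following description of $\widehat N$ near a node (\cite{HH}, \cite[Lemma 2.6]{GHS}). Its restriction to either branch consists of the normal fields of that branch with at most a simple pole, in the direction of the other branch. A section smooths the node to first order exactly when this pole is present.

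A chord $\ell$ has normal bundle $\OO(1)^{n-1}\oplus\OO$, where the last summand is the $\lambda$-direction. The tangents of $C_\kappa$ at the two nodes have nonzero $\lambda$-component. Hence $\widehat N|_\ell$ is an extension of $\OO(2)$ by $\OO(1)^{n-1}$, and $H^1(\widehat N|_\ell(-2))=0$. With \eqref{h1}, this shows that $H^1(\widehat N)=0$ and that every $\xi$ as in \eqref{polar} extends to a section of $\widehat N$.

The Hilbert scheme is thus smooth at $C(\bm x)$. Identify a neighbourhood of this point with an open subset of a vector space. For a vector $c$ in this space put
\[
\Psi(\varepsilon,\bm x,c)=\varepsilon^{-1}\bigl(\rho(C(\bm x)+\varepsilon c)-\rho(C_\kappa)\bigr)\,.
\]
As $\rho(C(\bm x))=\rho(C_\kappa)$ for all $\bm x$, this function is holomorphic at $\varepsilon=0$. Viewing $c$ as a section of $\widehat N$, we have $\Psi(0,\bm x,c)=d\rho(c|_{C_\kappa})$.

The map that sends $(\bm x,c)$ to $\bm x$ and the coefficients $\bm\alpha,\bm\beta$ of the poles of $c|_{C_\kappa}$ is a submersion. Along its fibres, $\Psi(0,\cdot,\cdot)$ runs through full cosets of $d\rho(H^0(N_{C_\kappa}))$, and the induced map to $T$ is $\Phi$. So there is a point $(\bm x^0,c^0)$ over the given one at which $\Psi(0,\cdot,\cdot)$ is a submersion with value $w$. By the implicit function theorem, for small $\varepsilon$ the map $\Psi(\varepsilon,\cdot,\cdot)$ is a submersion with value $w$ at a nearby point $(\bm x,c)$. Take $C=C(\bm x)+\varepsilon c$. The assertions about $\rho$ follow, and $H^1(N_C)=0$ by semicontinuity.

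All $2r$ nodes are smoothed in $C$, because $\alpha_i,\beta_i\neq0$. Over a small disc about $\lambda_i$, the chord and the two sheets that it meets become one smooth connected curve. So $C$ has no component inside a fibre of $\pi$, and it is admissible. If $\kappa=1$, the nodes were the only singular points of $C(\bm x)$.
\end{proof}

In each application we will identify $T$ with the dual of a space $E$ of functions on $\Gamma_\kappa$, and $\Phi$ with the map $\Phi_E$ defined by
\begin{equation}\label{PhiE}
\Phi_E(\bm x,\bm\alpha,\bm\beta)(\omega)=\sum_{i=1}^r\bigl(\alpha_i\,\omega(x_i)+\beta_i\,\omega(\bar x_i)\bigr)\,,\qquad\omega\in E\,.
\end{equation}
We call $f$ \emph{Morse} if it has $n$ distinct finite critical values. Its monodromy group is then transitive and generated by transpositions, so it is the full symmetric group and $\Gamma_1$ is irreducible. The following is an argument of Terracini type.

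\begin{lem}\label{lemsec}
Let $f$ be Morse. Let $E=E_+\oplus E_-$ be a space of regular functions on $\Gamma_1$, with $E_+$ even and $E_-$ odd under $x\mapsto\bar x$. If $\dim E\leq3r$ and $\dim E_\pm\leq2r$, then $\Phi_E$ is a submersion at a point with distinct $\lambda_i$ and nonzero $\alpha_i,\beta_i$.
\end{lem}

\begin{proof}
Put $r_+=\max(0,\dim E_+-r)\leq r$. Take $\alpha_i=1$ for all $i$, $\beta_i=1$ for $i\leq r_+$, and $\beta_i=-1$ for $i>r_+$. Suppose that $\omega_++\omega_-\in E$ annihilates the image of $d\Phi_E$. Varying $\alpha_i$ and $\beta_i$ shows that $\omega_+$ and $\omega_-$ vanish at every $x_i$. Varying $x_i$ shows that $d\omega_+(x_i)=0$ for $i\leq r_+$ and $d\omega_-(x_i)=0$ for $i>r_+$. These are $r+r_+\geq\dim E_+$ conditions on $\omega_+$ and $2r-r_+\geq\dim E_-$ conditions on $\omega_-$.

Consider a $k$-dimensional space of functions on an irreducible curve. Vanishing at a general point imposes $\min(1,k)$ conditions on it. Double vanishing imposes $\min(2,k)$ conditions, because independent functions have nonzero Wronskian. Applying this one point at a time, we get $\omega_+=\omega_-=0$ for general $\bm x$.
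\end{proof}

The identification of $T$ uses a pairing between normal fields and polynomials $\omega(p,q)$. Divide with respect to $q$:
\begin{equation}\label{div}
(q-p)^2\omega(p,q)=\bigl(f(q)-f(p)\bigr)Q(p,q)+\sum_{j=0}^n\Omega_j(p)q^j\,.
\end{equation}
A normal field on the affine part of $C_1$ is a pair $\xi=(\dot\psi,\dot\lambda)$, taken modulo $(\nu,0)$ and $(\nu',f')$. Put
\begin{equation}\label{pair}
\langle\xi,\omega\rangle=\sum_{j=0}^n\Omega_j(p)\dot\psi_j+Q(p,p)\dot\lambda\,.
\end{equation}
Setting $q=p$ in \eqref{div} and in its $q$-derivative shows that this is well defined. It is regular at every finite $p$ at which $\xi$ is regular. If $f(p)=f(q)$, its value on $(\nu(q),0)$ is $(q-p)^2\omega(p,q)$.

\subsection{Proof of Theorem \ref{thm1}}

Let $V$ be the space of polynomials $\omega(p,q)$ of degree at most $n-2$ in each variable, and let $V_k=\bigoplus_{0\leq l<k}\lambda^lV$. Over a general $p$, the curve $\Gamma_\kappa$ has $n$ values of $q$ and, independently, $\kappa$ values of $\lambda$. So $V_\kappa$ restricts injectively to $\Gamma_\kappa$.

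\begin{pro}\label{procrit}
Suppose that $\Phi_{V_\kappa}$ is a submersion at a point with distinct $\lambda_i$ and nonzero $\alpha_i,\beta_i$, and that its value there vanishes on $V_{\kappa-1}$. Then there is a seed of type $(n\kappa+r,\kappa)$.
\end{pro}

\begin{proof}
For $\omega\in V$ we have $Q=0$ and $\deg\Omega_j\leq n$. So \eqref{pair} factors through the normal bundle of the rational normal curve, which is a quotient of $\OO(n)^h$, and defines a homomorphism $N_{C_1}\to\OO(2n)$ on all of $C_1$. Division by $f'(p)$ identifies $\OO(2n)$ with the relative dualizing sheaf of $\pi$. Composing with the trace and pulling back to $C_\kappa$, we get a homomorphism
\[
\sigma_\omega:\pi_*N_{C_\kappa}\to\OO_{\PP^1}\,,\qquad\sigma_\omega(\xi)=\sum_{f(p)=\lambda^\kappa}\frac{\langle\xi,\omega\rangle}{f'(p)}\,.
\]
If $\xi$ has the polar parts \eqref{polar}, it follows that
\[
\sigma_\omega(\xi)=\mathrm{const}+\sum_{i=1}^r\frac{\alpha_i\,\omega(x_i)+\beta_i\,\omega(\bar x_i)}{\lambda-\lambda_i}\,.
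\]
The coefficient of $s^{l+1}$ in this function is the right-hand side of \eqref{PhiE} for $\lambda^l\omega$.

Let $K\in\{\kappa,\kappa+1\}$ and $0\leq l\leq K-2$. The coefficient of $s^{l+1}$ in $\sigma_\omega(\xi)$ depends only on $\xi|_{KF}$ and vanishes for $\xi\in H^0(N)$. It is therefore a linear form on the cokernel $H^1(N(-KF))$ of \eqref{dj}. This gives a map $V_{K-1}\to H^1(N(-KF))^*$. The map is injective because $V_\kappa$ restricts injectively to $\Gamma_\kappa$, and hence bijective by \eqref{h1}.

Apply Lemma~\ref{lemchord} with $\rho$ the identity of $\A_{\kappa+1}$, so that $\Phi=\Phi_{V_\kappa}$. The value of $\Phi$ maps to zero in $H^1(N(-\kappa F))=V_{\kappa-1}^*$, so it has a lift $w$ divisible by $s^\kappa$. The resulting curve has $j_\kappa(C)=0$ and $H^1(N_C)=0$, and \eqref{dj} is surjective for $K=\kappa+1$. Thus it is a seed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
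Take $f$ Morse, $\kappa=1$ and $r=\lceil(n-1)^2/3\rceil$, so that $\dim V\leq3r$. The even and odd parts of $V$ have dimensions $n(n-1)/2$ and $(n-1)(n-2)/2$. Both are at most $2r$: for $n\leq3$ this is checked directly, and for $n\geq4$ it follows from $3n\leq4(n-1)$. Since $V_0=0$, Lemma~\ref{lemsec} and Proposition~\ref{procrit} give a seed of type $(n+r,1)=(e_n,1)$. Now apply Proposition~\ref{proseed} with $k=\lfloor d/h\rfloor+2$.
\end{proof}

\section{Application to general $\tau$-functions}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{dimJ}, the number in the theorem is $r=\lceil(\dim\J_d-n)/3\rceil$.

\emph{Lower bound.} For a datum of genus $g$, the function $\lambda$ has $2g+n$ finite branch points counted with multiplicity, by the Riemann--Hurwitz formula. They determine $(C,\infty_C,\lambda,z)$ up to finitely many choices, and $\D$ depends on $g$ more parameters. So the data of genus $g$ form an algebraic family of dimension at most $3g+n$. Their frames depend algebraically on the data. For $g<r$ their classes therefore lie in a proper closed subset of $\J_d$.

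\emph{Upper bound.} Take $f$ Morse, $\kappa=1$ and $K=\lfloor d/h\rfloor+2$. The set $\B$ is defined by fixing $nh+1$ coordinates of $\A_K$. Let $\rho'$ be the projection to these coordinates. Let $\rho'':\A_K\to\J_d$ reset them to their values on $\B$ and take the class of the resulting frame. Put $\rho=(\rho',\rho'')$.

The map $d\rho'$ is surjective on $H^0(N_{C_1})$. Indeed, $A(0)$ can be varied freely because $H^1(N(-F))=0$, and rescaling $\lambda$ changes only the remaining coordinate. Therefore $T$ is the quotient of the tangent space of $\J_d$ by the image of the global normal fields tangent to $\B$. Also, $\xi$ in \eqref{polar} can be chosen tangent to $\B$.

Varying $f$ gives global normal fields tangent to $\B$. Solving $f(p)=z^{-h}$ for $\psi_1=p$ shows that $c_{1,2},\dots,c_{1,h}$ depend on the coefficients of $p^{h-2},\dots,p^0$ in $f$ in an invertible triangular way. These $c_{1,i}$ are unchanged by normalization. Since $d\geq h$, we get
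\begin{equation}\label{dimT}
\dim T\leq\dim\J_d-n\,.
\end{equation}

Let $E$ be the space of functions on $\Gamma_1$ given by polynomials $\omega(p,q)$ of total degree at most $d-3$. The equation $\gamma=(f(q)-f(p))/(q-p)$ of $\Gamma_1$ has total degree $n$ and is monic of degree $n$ in $q$. Hence
\begin{equation}\label{dimE}
\dim E=\sum_{j=0}^{n-1}(d-2-j)=\dim\J_d-n\,.
\end{equation}
For such an $\omega$, and a variation $\dot\psi$ of the frame $\nu(p)$ at fixed $z$, put
\[
R_\omega(\dot\psi)=-\mathop{\rm res}_{p=\infty}\sum_j\Omega_j(p)\dot\psi_j\,dp\,.
\]
If $\dot\psi$ gives the zero tangent vector to $\J_d$, then $\dot\psi_j$ is a polynomial in $p$ plus $O(p^{j-d-1})$. As $\deg\Omega_j\leq d-1-j$, the residue is then zero. So $R_\omega$ is a linear form on the tangent space of $\J_d$.

Let $\xi$ be tangent to $\B$, with polar parts \eqref{polar}. The residue theorem for $\langle\xi,\omega\rangle dp$ gives
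\[
R_\omega(\xi)=\sum_{i=1}^r\bigl(\alpha_i\,\omega(x_i)+\beta_i\,\omega(\bar x_i)\bigr)\,.
\]
In particular $R_\omega$ descends to $T$, and it is nonzero if $\omega\neq0$ on $\Gamma_1$. By \eqref{dimT} and \eqref{dimE}, we have $T=E^*$ and $\Phi=\Phi_E$.

We check the hypotheses of Lemma~\ref{lemsec}. Put $m=d-3$; the cases $m\leq0$ are trivial. As a polynomial in $p+q$ and $pq$, $\gamma$ is monic of degree $n$ in $p+q$. So $E_+$ has the basis
\[
B_m=\{(p+q)^i(pq)^j:\ i<n,\ i+2j\leq m\}\,,
\]
and $E_-$ has the basis $(p-q)B_{m-1}$. Dividing by $p+q$ when $i>0$, and by $pq$ when $i=0$, injects $B_m\setminus B_{m-1}$ into $B_{m-1}$. Thus $\dim E_-\leq\dim E_+\leq2\dim E_-$, and so $\dim E_\pm\leq\frac23\dim E\leq2r$.

Now apply Lemma~\ref{lemchord} with a lift $w$ whose $\rho'$-component is zero. It gives a smooth admissible curve of degree $n+r$, with arc in $\B$, at which $\rho$ is a submersion. By Lemma~\ref{lemarc}(iii), the nearby curves with arc in $\B$ carry data of genus $r$, and their classes fill an open subset of $\J_d$. The set of classes of all such smooth curves is constructible, so it contains a dense Zariski open set.
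\end{proof}

\begin{rmk}
For $n\geq3$ our bounds cannot be reached with smooth $(h,mh+1)$-curves, however $W(\lambda)$ is chosen. The matrix $W(\lambda)$ of \cite{Zh} has $mn(n+2)+O(1)$ coefficients, and the genus is $mn(n+1)/2$. By \eqref{dimJ}, a general $\tau$-function then needs genus at least $\frac{n(n+1)}{2(n+2)}d-O(1)$. This coefficient exceeds $\frac98$ for $n=3$, and exceeds $\frac n3+\frac1{n+1}$ for $n\geq4$.
\end{rmk}

\section{Examples: $n=1,2,3$}\label{sec4}

In this section we prove Theorem~\ref{thm3}. Since $e_1=1$ and $e_2=3$, the upper bounds for $n=1,2$ are contained in Theorem~\ref{thm1}.

\subsection{The upper bound for $n=3$}

We construct a seed of type $(9,2)$. By Proposition~\ref{proseed} it gives
\[
G_3(d)\leq9\lfloor(d+4)/8\rfloor+6\,.
\]
Take $f=p^4$, $\kappa=2$ and $r=3$. Put $u=p+q$, $v=2pq$ and $\mathrm i=\sqrt{-1}$. The space $V$ is spanned by $1,u,v$ and $p-q$. The curve $\Gamma_2$ has a component with $q=-p$, on which $u=0$ and $2\lambda=v$. It has two components with $q=\mathrm ip$, on which $v=u^2$ and $2\lambda=\pm\mathrm iv$. On these three components choose points $x_1,x_2,x_3$ with
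\[
(u,v,2\lambda)=(0,1,1)\,,\quad(1,1,\mathrm i)\,,\quad(-1,1,-\mathrm i)\,,
\]
and take $\bm\alpha=\bm\beta=(2,-1,-1)$. Then the value of $\Phi_{V_2}$ vanishes on $V_1=V$.

Suppose that $\omega_++\omega_-\in V_2$ annihilates the image of $d\Phi_{V_2}$. As in Lemma~\ref{lemsec}, $\omega_-$ vanishes at the three points and $\omega_+$ vanishes doubly at them. The odd part is $p-q$ times a polynomial of degree at most one in $\lambda$, so it is zero. Write
\[
\omega_+=a_0+a_1u+a_2(v-1)+2\lambda\bigl(b_0+b_1u+b_2(v-1)\bigr)\,.
\]
With the local coordinate $v$ at $x_1$ and $u$ at $x_2,x_3$, the six conditions are
\begin{align*}
&a_0+b_0=0\,,&&a_0+\mathrm ib_1\pm(a_1+\mathrm ib_0)=0\,,\\
&a_2+b_0+b_2=0\,,&&a_1+2\mathrm ib_0+2\mathrm ib_2\pm(2a_2+3\mathrm ib_1)=0\,.
\end{align*}
The first line gives $a_0=-b_0$, $\mathrm ib_1=b_0$ and $a_1=-\mathrm ib_0$. The last pair then gives $b_2=-b_0/2$ and $a_2=-3b_0/2$. The remaining equation reads $-b_0=0$, so $\omega_+=0$. Hence $\Phi_{V_2}$ is a submersion, and Proposition~\ref{procrit} gives the seed.

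\subsection{The lower bounds}

Let $n=1$ and $d\geq3$, and take the frame with $\psi_1=z^{-1}(1+z^d)$. A $d$-equivalent datum has a function $\psi_1'\in H^0(\D+\infty_C)$ with $\psi_1'=\psi_1+O(z^d)$. The function $(\psi_1')^2-\lambda=2z^{d-2}+\cdots$ is nonzero and has at most $2g$ poles. Hence $G_1(d)\geq(d-2)/2$.

For $n=2,3$ we replace this function by an invariant of two $h\times h$ matrices $X,Y$. In the exterior algebra of $\mathfrak{gl}_h$ put
\[
\Upsilon=\bigwedge_{1\leq i,j\leq n}[X^i,Y^j]\,,\qquad\Theta=I\wedge X\wedge\dots\wedge X^n\wedge Y\wedge\dots\wedge Y^n\,.
\]
(Linear relations among such commutators also underlie the defect of a unitary matrix \cite{TZ}.) Let $*$ be the Hodge star of the trace form. It sends a decomposable multivector to one that represents the orthogonal complement.

\begin{lem}\label{lemXi}
Let $n\in\{2,3\}$.
\begin{enumerate}
\item[(i)] There is a polynomial $\Xi(X,Y)$ such that $\Upsilon=\Xi\cdot{*\Theta}$.
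\item[(ii)] Let $Y'$ be a polynomial in $Y$, with $(Y')^j=\sum_{l=0}^nm_{jl}Y^l$ by reduction modulo the characteristic polynomial of $Y$. Put $\delta=\det(m_{jl})_{1\leq j,l\leq n}$. Then $\Xi(X,Y')=\delta^{n-1}\Xi(X,Y)$. The same holds for $X$.
\item[(iii)] If $X$ has distinct eigenvalues, the function $G\mapsto\Xi(X,GXG^{-1})$ is not identically zero, and it vanishes at $G=I$ to order at least $\frac32n(n-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $[X^i,Y^j]$ is orthogonal to all powers of $X$ and of $Y$. Since $h^2=n^2+(2n+1)$, this defines $\Xi$ as a regular function where $\Theta\neq0$. It suffices to show that $\Theta$ vanishes only in codimension at least two.

Matrices whose minimal polynomial has degree less than $h$ form a set of codimension three. If neither $X$ nor $Y$ is of this kind and $\Theta=0$, then $Y$ commutes with a nonscalar element of $\C[X]$. For fixed $X$ this element varies in $\PP(\C[X]/\C I)=\PP^{n-1}$. The centralizer of a nonscalar matrix has codimension at least $2n$. So such $Y$ form a set of codimension at least $n+1$.

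(ii) The substitution multiplies $\Upsilon$ by $\delta^n$ and $\Theta$ by $\delta$. This gives the identity where $\delta\Theta\neq0$, and hence everywhere.

(iii) If the function were zero, then by conjugation and change of generators $\Upsilon$ would vanish on all pairs of matrices with distinct eigenvalues, and so identically. We exhibit a pair with $\Upsilon\neq0$. Take $X=\sum_iE_{i+1,i}$. Take $Y=E_{12}+2E_{23}$ if $n=2$, and $Y=E_{12}+E_{23}+2E_{34}$ if $n=3$. Each $[Y^j,X^i]$ is nonzero and is supported on the diagonal with number $j-i$. The diagonals that carry more than one commutator carry the following vectors:
\[
\begin{array}{lll}
n=2\,,&j-i=0:&(1,1,-2),\ (2,0,-2)\,;\\
n=3\,,&j-i=0:&(1,0,1,-2),\ (1,2,-1,-2),\ (2,0,0,-2)\,;\\
n=3\,,&j-i=1:&(1,1,-2),\ (2,0,-2)\,;\\
n=3\,,&j-i=-1:&(1,1,-1),\ (2,0,-1)\,.
\end{array}
\]
The vectors in each line are independent, so $\Upsilon\neq0$.

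For the order of vanishing, let $X$ be diagonal with distinct eigenvalues, $G=I+\varepsilon S$ and $Y=GXG^{-1}$. Then $Y^j=X^j+\varepsilon[S,X^j]+O(\varepsilon^2)$ and
\[
[X^i,Y^j]=-\varepsilon\,{\rm ad}_{X^i}{\rm ad}_{X^j}S+O(\varepsilon^2)\,.
\]
The leading term is symmetric in $i,j$. Subtracting the factor $(j,i)$ from the factor $(i,j)$ for $i<j$, we see that $\Upsilon=O(\varepsilon^{n^2+n(n-1)/2})$. For general $S$ the matrices $[S,X^j]$, $1\leq j\leq n$, are independent and have zero diagonal, so $\Theta$ has order exactly $n$. Hence $\Xi$ has order at least $\frac32n(n-1)$.
\end{proof}

\begin{pro}\label{prolow}
For $n\in\{2,3\}$ we have $G_n(d)\geq\frac{3n}{2(n+1)}\,d-O(1)$.
\end{pro}

\begin{proof}
We first choose a $\tau$-function. The datum $C=\PP^1$, $\lambda=z^{-h}$ has the frame $\psi^0=(1,z^{-1},\dots,z^{-n})^T$. It satisfies $z\psi^0=X_s\psi^0$, where
\[
X_s=sE_{1,h}+\sum_iE_{i+1,i}\,.
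\]
This matrix has distinct eigenvalues for $s\neq0$. Expand
\[
\Xi\bigl(X_s,(I+S)X_s(I+S)^{-1}\bigr)=\sum_{l\geq l_0}\Xi_l(s,S)\,,\qquad\Xi_{l_0}\neq0\,,
\]
where $\Xi_l$ is a polynomial, homogeneous of degree $l$ in $S$. By Lemma~\ref{lemXi}(iii), $l_0$ exists and $l_0\geq\frac32n(n-1)$. Fix a constant matrix $S$ for which $\Xi_{l_0}(s,S)$ is a nonzero polynomial in $s$. Fix an integer $M$ greater than its order at $s=0$. These choices depend only on $n$.

For large $d$ put $k=\lfloor d/h\rfloor-M\geq M$ and $\widetilde\psi=(I+s^kS)\psi^0$. Let $\tau$ be the $\tau$-function with frame $\widetilde\psi/\widetilde\psi_0$.

Consider a $d$-equivalent datum of genus $g$. By Lemma~\ref{lemjet} it has a frame $\psi$ with $\widetilde\psi_0\psi_j=\widetilde\psi_j+O(z^{d+1-j})$. The entries of $\psi^0$ form a $\C[[s]]$-basis of $z^{-n}\C[[z]]$. Hence
\[
\widetilde\psi_0\,\psi=G\psi^0\,,\qquad G=I+s^k\bigl(S+O(s^M)\bigr)\,,
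\]
and so $z\psi=GX_sG^{-1}\psi$. By the choice of $M$ and $k$,
\begin{equation}\label{order}
\Xi(X_s,GX_sG^{-1})=s^{kl_0}\bigl(\Xi_{l_0}(s,S)+O(s^M)\bigr)\neq0\,.
\end{equation}

We now bound this order of vanishing in terms of $g$. The frame $\psi$ trivializes the bundle $\lambda_*\OO(\D+n\infty_C)$ on $\PP^1$. Multiplication therefore embeds $\lambda_*\OO_C$ in the algebra ${\rm Mat}_h(\OO_{\PP^1})$. Since $C$ is smooth, $\lambda_*\OO_C$ locally has a basis $I,Y,\dots,Y^n$. At $\lambda=\infty$ we can take for $Y$ the matrix $GX_sG^{-1}$ of multiplication by $z$. The product $Y\wedge\dots\wedge Y^n$ is a local generator of
\[
\mathcal M=\det(\lambda_*\OO_C/\OO_{\PP^1})\,,\qquad\deg\mathcal M=\chi(\OO_C)-h=-(g+n)\,.
\]
In the same way $\psi^0$ gives local matrices $X$ and a line bundle $\mathcal M_0$ of degree $-n$.

By Lemma~\ref{lemXi}(i) and (ii), the local functions $\Xi(X,Y)$ define a global homomorphism $(\mathcal M_0\otimes\mathcal M)^{\otimes(n-1)}\to\OO_{\PP^1}$. By \eqref{order} it is nonzero and vanishes at infinity to order at least $kl_0$. Therefore
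\[
(n-1)(g+2n)\geq kl_0\geq\tfrac32n(n-1)k\,,
\]
that is, $g\geq\frac{3n}2\bigl(\lfloor d/h\rfloor-M\bigr)-2n$.
\end{proof}

The coefficient in Proposition~\ref{prolow} is $1$ for $n=2$ and $9/8$ for $n=3$. This completes the proof of Theorem~\ref{thm3}.

\begin{thebibliography}{99}
\bibitem{ALY} A.~Atanasov, E.~Larson, D.~Yang, Interpolation for normal bundles of general curves, arXiv:1509.01724.
\bibitem{Di} L.~A.~Dickey, \emph{Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.
\bibitem{Du} B.~Dubrovin, Approximating tau-functions by theta-functions, \emph{Commun. Number Theory Phys.} 13 (2019); arXiv:1807.03377.
\bibitem{GHS} T.~Graber, J.~Harris, J.~Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003), 57--67.
\bibitem{HH} R.~Hartshorne, A.~Hirschowitz, Smoothing algebraic space curves, Lecture Notes in Math. 1124, Springer, 1985, 98--131.
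\bibitem{HT} B.~Hassett, Yu.~Tschinkel, Weak approximation over function fields, \emph{Invent. Math.} 163 (2006), 171--190.
\bibitem{IM} A.~Iliev, L.~Manivel, Varieties of reductions for $\mathfrak{gl}_n$, arXiv:math/0501329.
\bibitem{Ko} J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem{Kr} I.~M.~Krichever, Methods of algebraic geometry in the theory of non-linear equations, \emph{Russian Math. Surveys} 32:6 (1977), 185--213.
\bibitem{LV} E.~Larson, I.~Vogt, Interpolation for Brill--Noether curves, arXiv:2201.09445.
\bibitem{MR} D.~McKinnon, M.~Roth, An analogue of Liouville's theorem and an application to cubic surfaces, \emph{Eur. J. Math.} 2 (2016).
\bibitem{QS} M.~Quaschner, W.~Steneker, Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233.
\bibitem{Sa} M.~Sato, Y.~Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifold, North-Holland Math. Stud. 81, 1983, 259--271.
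\bibitem{SW} G.~Segal, G.~Wilson, Loop groups and equations of KdV type, \emph{Publ. Math. IH\'ES} 61 (1985), 5--65.
\bibitem{Se} E.~Sernesi, \emph{Deformations of Algebraic Schemes}, Springer, 2006.
\bibitem{TZ} W.~Tadej, K.~\.Zyczkowski, Defect of a unitary matrix, \emph{Linear Algebra Appl.} 429 (2008), 447--481.
\bibitem{YZZ} D.~Yang, C.~Zhang, Z.~Zhou, On an infinite commuting ODE system associated to a simple Lie algebra, arXiv:2404.16458.
\bibitem{Zh} Z.~Zhou, On algebro-geometric solutions to the Gelfand--Dickey hierarchy, arXiv:2603.07636.
\end{thebibliography}

\end{document}
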